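\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\title[Hadamard matrices with $-1$ entries in three columns]{An elementary characterization of complex Hadamard matrices of order six with $-1$ entries in three columns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
A short, self-contained proof is given of the theorem of Matszangosz and Sz\"oll\H{o}si that a normalized $6\times 6$ complex Hadamard matrix with $-1$ entries in three different columns is equivalent to a transposed Fourier matrix or to a member of the $2$-circulant family $X_6$. Each $-1$ entry gives rise to an explicit involution permuting the rows of the matrix. Among three such involutions there are always two which either exhibit a real row with three $-1$ entries, or generate all six rows from the first one. No computer algebra and no earlier classification result is needed.
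\end{abstract}
\maketitle

\section{Introduction and main results}
A complex Hadamard matrix of order $n$ is an $n\times n$ matrix $H$ whose entries have modulus $1$ and which satisfies $HH^\ast=nI$. It is normalized if its first row and column consist of $1$s. Two such matrices are equivalent if they differ only by permutations of the rows and columns, and by unimodular factors on the rows and columns. We write $\langle x,y\rangle=\sum_j x_j\overline{y}_j$, we denote the all-one row by $\mathbf{1}$, and we fix a primitive cubic root of unity $w$.

Two families of order $6$ underlie the triplets of mutually unbiased bases constructed in \cite{Z} and \cite{SZ}. The first is the transposed Fourier family \cite{TZ}, with $|a|=|b|=1$:
\begin{equation}\label{Fab}
F_6^T(a,b)=\left[
\begin{array}{ccc|rrr}
 1 & 1 & 1 & 1 & 1 & 1 \\
 1 & 1 & 1 & -1 & -1 & -1 \\
 1 & w & w^2 & a & a w & a w^2 \\
 1 & w & w^2 & -a & -a w & -a w^2 \\
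 1 & w^2 & w & b & b w^2 & b w \\
 1 & w^2 & w & -b & -b w^2 & -b w
\end{array}
\right].
\end{equation}
The second is the $2$-circulant family \cite{SZ}, which we take in the form used in \cite{MS}:
\begin{equation}\label{X6}\def\arraystretch{1.4}
X_6(\beta,\gamma,\varepsilon,\varphi)=\left[\begin{array}{cccccc}
1 & 1 & 1 & 1 & 1 & 1\\
 1 & -1 & -\frac{1}{\gamma\varepsilon} & -\frac{1}{\beta\varphi} & \frac{1}{\gamma\varepsilon} & \frac{1}{\beta\varphi} \\
 1 & -\frac{\varepsilon}{\beta} & -1 & -\frac{\varepsilon}{\gamma\varphi} & \frac{\varepsilon}{\gamma\varphi} & \frac{\varepsilon}{\beta} \\
 1 & -\frac{\varphi}{\gamma} & -\frac{\varphi}{\beta\varepsilon} & -1 & \frac{\varphi}{\gamma} & \frac{\varphi}{\beta\varepsilon} \\
 1 & \frac{\varepsilon}{\beta} & \frac{\varphi}{\beta\varepsilon} & \frac{1}{\beta\varphi} & \frac{1}{\beta\gamma} & \frac{\gamma}{\beta^2} \\
 1 & \frac{\varphi}{\gamma} & \frac{1}{\gamma\varepsilon} & \frac{\varepsilon}{\gamma\varphi} & \frac{\beta}{\gamma^2} & \frac{1}{\beta\gamma}
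\end{array}\right],
\end{equation}
where the four parameters are unimodular and satisfy
\begin{equation}\label{implicit}
\beta\gamma\varepsilon^2+\beta\gamma\varphi+\beta^2\varepsilon\varphi+\gamma\varepsilon\varphi+\beta\gamma^2\varepsilon\varphi+\beta\gamma\varepsilon\varphi^2=0.
\end{equation}
Matszangosz and Sz\"oll\H{o}si discovered that these families can be recognized from their $-1$ entries alone.

\begin{theorem}[{\cite[Theorem~1.1]{MS}}]\label{T1}
Suppose that three distinct columns of a normalized complex Hadamard matrix $H$ of order $6$ each contain a $-1$ entry. Then $H$ is equivalent to a member of the transposed Fourier family \eqref{Fab} or of the $2$-circulant family \eqref{X6}.
\end{theorem}

The proof in \cite{MS} splits according to the number of rows occupied by the three entries. It uses the classification of regular Hadamard matrices \cite{BBS}, Karlsson's theorem on $H_2$-reducible matrices \cite{K1}, and a series of Gr\"obner basis computations, one of which took $9.5$ hours. Since then, all complex Hadamard matrices of order $6$ have been described through their $3\times 3$ corners \cite{CT}, and the $2\times 2$ block decompositions of $X_6$ have been studied in detail \cite{R}, but we know of no other proof of Theorem~\ref{T1}. The proof given here uses none of these results, and it can be checked by hand.

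The idea is to regard a $-1$ entry as a symmetry of $H$, rather than as an equation between its entries. After recalling the easy case of a real row in Section~\ref{SREAL}, we show in Section~\ref{SSYM} that every $-1$ entry comes with a splitting of the columns into three pairs, and with an explicit involution on the rows. This step reworks Karlsson's analysis \cite{K1}, \cite{K2}, and is proved in full. In Section~\ref{SDIS} we show that two splittings with no common pair put $H$ into one of the two families. In Section~\ref{SOVER} we show, by a device of Haagerup \cite{UH}, that among three splittings two always have no common pair.

\section{The case of a real row: the transposed Fourier family}\label{SREAL}
An equilateral triangle has equal angles, and a (possibly degenerate) rhombus is a parallelogram. In terms of complex numbers, this reads as follows.

\begin{lemma}\label{LSUM}
Three unimodular numbers with sum $0$ are $\tau,\tau w,\tau w^2$ in some order, for some $\tau$. Four unimodular numbers with sum $0$ form two pairs of opposite numbers.
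\end{lemma}

The next statement is folklore, cf.\ \cite[Proposition~2.3]{MS}.

\begin{proposition}\label{PREAL}
If a row $u$ of a normalized complex Hadamard matrix $H$ of order $6$ contains three $-1$ entries, then $H$ is equivalent to a member of the family \eqref{Fab}.
\end{proposition}
\begin{proof}
The entries of $u$ sum to $0$, so we may assume that $u=(1,1,1,-1,-1,-1)$. The four rows other than $\mathbf{1}$ and $u$ are orthogonal to $\mathbf{1}\pm u$, so both of their halves sum to $0$. By Lemma~\ref{LSUM} each of them has the form $(g,\tau g')$, where $|\tau|=1$, and $g$, $g'$ are chosen from the orthogonal vectors $(1,w,w^2)$ and $(1,w^2,w)$. Two such rows which agree in exactly one of $g$ and $g'$ have inner product of modulus $3$, so this does not happen. After swapping the last two columns if necessary, one of the four rows has $g=g'$, and hence all of them do. Finally, $(g,\tau g)$ and $(g,\tau'g)$ are orthogonal only if $\tau'=-\tau$. So each choice of $g$ occurs exactly twice, with opposite values of $\tau$, which gives \eqref{Fab}.
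\end{proof}

\section{The symmetry attached to a $-1$ entry}\label{SSYM}
From now on $H$ is a normalized complex Hadamard matrix of order $6$. A \emph{pairing} is a permutation of the six column indices consisting of three disjoint transpositions, called its pairs.

\begin{defi}\label{DSYM}
Let $u$ be a row of $H$ with $u_k=-1$. A pairing $\pi$ is \emph{admissible} for $(u,k)$ if $\pi(1)=k$, if $u_{\pi(j)}=-u_j$ for all $j$, and if the map $T$ defined by
\begin{equation}\label{T}
T(x)_j=\frac{x_k\,u_j}{x_{\pi(j)}},\qquad j\in\{1,\dots,6\},
\end{equation}
sends every row $x$ of $H$ to a row of $H$.
\end{defi}

The first two conditions already give, for every unimodular vector $x$ with $x_1=1$,
\begin{equation}\label{TPROP}
T(x)_1=1,\qquad T(x)_k=-x_k,\qquad T(T(x))=x,\qquad T(\mathbf{1})=u.
\end{equation}
So for an admissible pairing, $T$ is an involution on the six rows which fixes none of them.

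\begin{proposition}\label{PSYM}
If $u$ is a row of $H$ with $u_k=-1$, then there is an admissible pairing for $(u,k)$.
\end{proposition}
\begin{proof}
We are free to permute the noninitial rows and columns, so let $u$ be the second row and $k=2$. Applying Lemma~\ref{LSUM} to the last four entries of the second row and of the second column, we may assume that
\[H=\begin{bmatrix}F&Z_1&Z_2\\ W_1&H_{11}&H_{12}\\ W_2&H_{21}&H_{22}\end{bmatrix},\quad
F=\begin{bmatrix}1&1\\1&-1\end{bmatrix},\quad
Z_s=\begin{bmatrix}1&1\\a_s&-a_s\end{bmatrix},\quad
W_r=\begin{bmatrix}1&z_r\\1&-z_r\end{bmatrix},\]
where $r,s\in\{1,2\}$. The matrices $W_r/\sqrt2$ and $Y_s:=F^{-1}Z_s$ are unitary. Write $H_{rs}=W_rG_{rs}Y_s$. Then
\[G:=\diag(F,W_1,W_2)^{-1}\,H\,\diag(I,Y_1,Y_2)^{-1}=\begin{bmatrix}I&I&I\\ I&G_{11}&G_{12}\\ I&G_{21}&G_{22}\end{bmatrix}\]
satisfies $GG^\ast=G^\ast G=3I$. Orthogonality to the first block row and column gives $G_{r1}+G_{r2}=G_{1s}+G_{2s}=-I$. Hence there is a $2\times2$ matrix $U$ such that
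\begin{equation}\label{GU}
G_{11}=G_{22}=\tfrac12(-I+\sqrt3\,U),\qquad G_{12}=G_{21}=\tfrac12(-I-\sqrt3\,U).
\end{equation}
The equation $I+G_{11}G_{11}^\ast+G_{12}G_{12}^\ast=3I$ says that $U$ is unitary. Put $\delta:=\det U$.

Every $2\times 2$ matrix $M$ with $MM^\ast=2I$ and $\det M=-2\lambda$ has the shape
\begin{equation}\label{SHAPE}
M=\begin{bmatrix}p&q\\ \lambda\overline{q}&-\lambda\overline{p}\end{bmatrix}.
\end{equation}
This applies to $W_rY_s$ with $\lambda=z_ra_s$, and to $W_rUY_s$ with $\lambda=\delta z_ra_s$. By \eqref{GU}, $H_{rs}$ is a real linear combination of these two matrices. So if $\delta=1$, then $H_{rs}$ has the shape \eqref{SHAPE} with $\lambda=z_ra_s$. For $\pi=(12)(34)(56)$ this says precisely that the map \eqref{T} sends row $3$ to row $4$, and row $5$ to row $6$. By \eqref{TPROP}, $\pi$ is then admissible. It remains to arrange that $\delta=1$.

{\bfseries Case 1}: $a_1=\pm a_2$. Swapping columns $5$ and $6$ if necessary, we have $a_1=a_2$. With $K:=W_1Y_1$ and $L:=W_1UY_1$ we get
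\[H_{11}=\tfrac12(-K+\sqrt3\,L),\qquad H_{12}=\tfrac12(-K-\sqrt3\,L).\]
Let $p$ and $p'$ be entries of $K$ and $L$ in the same position, with $p\neq0$. From $|p\pm\sqrt3\,p'|=2$ we see that $p'/p$ is purely imaginary, and it is nonzero because $|p|^2\leq2$. Take such a position in the first row. By \eqref{SHAPE}, the quotient in the diagonally opposite position is $\delta\,\overline{p'/p}$, and this is purely imaginary as well. Thus $\delta=\pm1$. If $\delta=-1$, swap columns $4$ and $6$ of $H$. This leaves $F$, $Z_s$, $W_r$ and $K$ unchanged, and negates the second column of $\sqrt3\,L=H_{11}-H_{12}$. Hence it turns $\delta=\det L/\det K$ into $1$.

{\bfseries Case 2}: $z_1=\pm z_2$. The argument of Case~1 applies with $H_{21}$ in place of $H_{12}$, and with rows swapped in place of columns.

{\bfseries Case 3}: $a_1\neq\pm a_2$ and $z_1\neq\pm z_2$. Put $S:=U+U^\ast$. By \eqref{GU},
\[H_{rs}H_{rs}^\ast=2I\mp\tfrac{\sqrt3}{4}\,W_rSW_r^\ast,\qquad H_{rs}^\ast H_{rs}=2I\mp\tfrac{\sqrt3}{2}\,Y_s^\ast SY_s.\]
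The entries of $H_{rs}$ are unimodular, so $W_rSW_r^\ast$ and $Y_s^\ast SY_s$ have zero diagonal. The diagonal entries of $W_rSW_r^\ast$ are $\tr S\pm2\Re(\overline{z}_rS_{12})$. As $z_1$ and $z_2$ are linearly independent over $\mathbb{R}$, it follows that $S=\diag(\sigma,-\sigma)$ for some real $\sigma$. The first column of $Y_s$ is $\frac12(1+a_s,1-a_s)^T$, so the first diagonal entry of $Y_s^\ast SY_s$ is $\sigma\Re a_s$. Since $a_1$ and $a_2$ are not both purely imaginary, $\sigma=0$.

Thus $U^\ast=-U$, and the eigenvalues of $U$ lie in $\{\mathbf{i},-\mathbf{i}\}$, where $\mathbf{i}$ is the imaginary unit. Suppose that $\delta\neq1$. Then $U=\pm\mathbf{i}I$, each $G_{rs}$ is a unimodular multiple of $I$, and so each $W_rY_s$ has unimodular entries. But the top-left entry of $W_rY_s$ has squared modulus
\[\tfrac14\,|1+a_s+z_r(1-a_s)|^2=1+\Im z_r\,\Im a_s,\]
and we can choose $r$ and $s$ so that neither $z_r$ nor $a_s$ is real. This contradiction shows that $\delta=1$.
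\end{proof}

\begin{remark}
The substance of Proposition~\ref{PSYM} is due to Karlsson. The block form, the case distinction, and the vanishing of $S$ in Case~3 go back to \cite{K1}, and $\delta=1$ corresponds to the case of a traceless matrix $\Lambda$ in \cite{K2}. What we add is a short proof which keeps the given $-1$ entry in place, and the reading of the result as a map \eqref{T} on the rows. The point of this reading is that the maps coming from different $-1$ entries can be composed.
\end{remark}

\section{The case of disjoint pairings: the 2-circulant family}\label{SDIS}
We call two pairings \emph{disjoint} if they have no pair in common.

\begin{proposition}\label{PDIS}
Let $u$ and $v$ be rows of $H$ with $u_k=v_l=-1$, and let $\pi$ and $\pi'$ be disjoint admissible pairings for $(u,k)$ and $(v,l)$, respectively. If $u=v$, then $H$ is equivalent to a member of the family \eqref{Fab}. If $u\neq v$, then $H$ is equivalent to a member of the family \eqref{X6}.
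\end{proposition}
\begin{proof}
The pairs of two disjoint pairings form even cycles of length at least $4$, and on six points this leaves only a hexagon. So we may number the noninitial columns in such a way that $\pi=(12)(35)(46)$ and $\pi'=(13)(26)(45)$. Then
\[u=(1,-1,a,b,-a,-b),\qquad v=(1,c,-1,d,-d,-c)\]
for some unimodular $a,b,c,d$. If $u=v$, then $a=b=c=-1$, and Proposition~\ref{PREAL} applies.

Assume that $u\neq v$. The maps \eqref{T} belonging to $\pi$ and $\pi'$ are
\begin{align*}
T(x)&=\Bigl(1,\,-x_2,\,\frac{ax_2}{x_5},\,\frac{bx_2}{x_6},\,-\frac{ax_2}{x_3},\,-\frac{bx_2}{x_4}\Bigr),\\
T'(x)&=\Bigl(1,\,\frac{cx_3}{x_6},\,-x_3,\,\frac{dx_3}{x_5},\,-\frac{dx_3}{x_4},\,-\frac{cx_3}{x_2}\Bigr).
\end{align*}
Therefore every row of the following matrix is a row of $H$:
\begin{equation}\label{ORBIT}
\begin{bmatrix}\mathbf{1}\\ u\\ v\\ T(T'(u))\\ T(v)\\ T'(u)\end{bmatrix}=
\begin{bmatrix}
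1&1&1&1&1&1\\
1&-1&a&b&-a&-b\\
1&c&-1&d&-d&-c\\
1&ac/b&ac/d&-1&-ac/b&-ac/d\\
1&-c&-ac/d&-b&ac&-bc/d\\
1&-ac/b&-a&-d&-ad/b&ac
\end{bmatrix}.
\end{equation}
We check that these six rows are distinct. Recall that $T$ and $T'$ are involutions without fixed rows. Since $T$ swaps $\mathbf{1}$ and $u$, the rows $\mathbf{1},u,v,T(v)$ are distinct and are permuted by $T$. Since $T'$ swaps $\mathbf{1}$ and $v$, the row $T'(u)$ is none of $\mathbf{1},u,v$. If it were $T(v)$, then columns $2$, $3$ and $4$ of \eqref{ORBIT} would give $a=b=c=d$, and column $5$ would give $a=-1$, so that $u=v$. Hence $T'(u)$ is a fifth row, and $T(T'(u))$ is the sixth. Thus $H$ is the matrix \eqref{ORBIT}, up to the order of its rows.

It remains to change the parameters, as in the proof of \cite[Proposition~5.3]{MS}. Choose $\beta$ with $\beta^3=-d/(abc^2)$, and put $\gamma:=1/(ac\beta)$, $\varepsilon:=-c\beta$ and $\varphi:=-1/(b\beta)$. These numbers are unimodular, and
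\[a=-\frac{1}{\gamma\varepsilon},\qquad b=-\frac{1}{\beta\varphi},\qquad c=-\frac{\varepsilon}{\beta},\qquad d=-\frac{\varepsilon}{\gamma\varphi}.\]
This substitution turns \eqref{ORBIT} into \eqref{X6}. The left-hand side of \eqref{implicit} is $\beta\gamma^2\varepsilon\varphi$ times the sum of the last row of \eqref{X6}, so it is $0$.
\end{proof}

\section{The case of overlapping pairings}\label{SOVER}
The remaining case turns out to be empty. To see this, we multiply three partial inner products cyclically, as Haagerup did in \cite{UH}.

\begin{proposition}\label{POVER}
Let $u$, $v$, $t$ be rows of $H$, not necessarily distinct, with $u_2=v_3=t_4=-1$. Let $\pi_2$, $\pi_3$, $\pi_4$ be admissible pairings for $(u,2)$, $(v,3)$, $(t,4)$, respectively. Then two of these pairings are disjoint.
\end{proposition}
\begin{proof}
Suppose that any two of them share a pair. Since $\pi_2$ contains $(12)$ and $\pi_3$ contains $(13)$, their common pair avoids $1$, $2$ and $3$. If it were $(45)$, then $\pi_2=(12)(45)(36)$ and $\pi_3=(13)(45)(26)$. Then $\pi_4$, which contains $(14)$, would have to contain both $(36)$ and $(26)$, which is absurd. The pair $(46)$ is excluded in the same way. So $\pi_2$ and $\pi_3$ contain $(56)$, and by symmetry so does $\pi_4$. This determines the three pairings, and the rows take the form
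\begin{align*}
u&=(1,-1,a,-a,p,-p),\\
v&=(1,b,-1,-b,q,-q),\\
t&=(1,c,-c,-1,r,-r).
\end{align*}
Write $[x,y]:=\sum_{j=1}^4x_j\overline{y}_j$. Then
\[[u,v]=(1-a)(1-\overline{b}),\quad [v,t]=(1+b)(1+\overline{c}),\quad [t,u]=(1-c)(1+\overline{a}).\]
The product of these three numbers is $(\overline{a}-a)(b-\overline{b})(\overline{c}-c)$, whose real part is $0$.

On the other hand, $[u,v]=-2p\overline{q}$ by orthogonality if $u\neq v$, and $[u,v]=4=4p\overline{q}$ if $u=v$. So $[u,v]$ is a nonzero real multiple of $p\overline{q}$. Likewise $[v,t]$ and $[t,u]$ are nonzero real multiples of $q\overline{r}$ and $r\overline{p}$. Their product is therefore a nonzero real number, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
We may assume that columns $2$, $3$ and $4$ each contain a $-1$ entry, and we choose one in each. By Proposition~\ref{PSYM} each chosen entry has an admissible pairing. By Proposition~\ref{POVER} two of these pairings are disjoint, and Proposition~\ref{PDIS} completes the proof.
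\end{proof}

\begin{remark}
If the three chosen entries lie in three different rows, then $u\neq v$ in Proposition~\ref{PDIS}, so $H$ belongs to the $2$-circulant family. This recovers the implication $(b)\Rightarrow(c)$ of \cite[Theorem~5.4]{MS} as well.
\end{remark}

\end{document}
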